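\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vrs}{\varrho^*}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vU}{\mathbf U}
\newcommand{\vF}{\mathbf F}
\newcommand{\vj}{\mathbf j}
\newcommand{\ve}{\mathbf e}
\newcommand{\vg}{\mathbf g}
\newcommand{\vn}{\mathbf n}
\newcommand{\rr}{\mathbf r}
\newcommand{\xxi}{\boldsymbol\xi}
\newcommand{\vS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\Gin}{\Gamma_{\rm in}}
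\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}

\title{A direct construction of congested Navier--Stokes flows\\
with inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pokorn\'y,
Wr\'oblewska-Kami\'nska and Zatorska on the existence of weak solutions to the
two-phase compressible/incompressible Navier--Stokes system with a transported
congestion density and inflow-outflow boundary data. The solution is the limit
of a one-parameter family of regularized flows. The same limit gives existence
for the singular pressure law, and the stiff pressure limit follows by a
diagonal argument. The proof also removes the smallness condition that was
imposed when the net flux through the boundary is zero.
\end{abstract}

\section{Introduction}

A crowd whose members cannot overlap may be described by its density $\vr$, its
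velocity $\vu$, and a congestion density $\vrs$, which is carried by the flow
and bounds $\vr$ from above; see \cite{DMNZ,DMZ}. In $Q=(0,T)\times\Omega$,
where $\Omega\subset\R^d$, $d=2,3$, the equations are
\begin{subequations}\label{sys}
\begin{gather}
\pt\vr+\Div(\vr\vu)=0,\\
\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\pi-\Div\vS(\nabla\vu)=\vr(\vw-\vu),\\
\pt\vrs+\vu\cdot\nabla\vrs=0.
\end{gather}
\end{subequations}
Here $\vw$ is given and
$\vS(\nabla\vu)=\mu(\nabla\vu+\nabla^t\vu)+\lambda\Div\vu\,\mathbb I$. The
system is closed either by the singular pressure law
\begin{equation}\label{soft}
\pi=p_\ep\Big(\frac{\vr}{\vrs}\Big),\qquad
p_\ep(z)=\ep\frac{z^\alpha}{(1-z)^\beta},\qquad \ep>0,
\end{equation}
or by its formal limit for $\ep=0$, the two-phase conditions
\begin{equation}\label{hard}
0\le\vr\le\vrs,\qquad \Div\vu=0\ \text{ in }\{\vr=\vrs\},\qquad
\pi\ge0,\qquad(\vrs-\vr)\pi=0.
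\end{equation}
The initial and boundary conditions are
\begin{equation}\label{data}
(\vr,\vr\vu,\vrs)|_{t=0}=(\vr_0,\vr_0\vu_0,\vrs_0),\qquad
\vu|_{\partial\Omega}=\vu_B,\qquad(\vr,\vrs)|_{\Gin}=(\vr_B,\vrs_B),
\end{equation}
where $\Gin=\{x\in\partial\Omega:\vu_B\cdot\vn<0\}$ and $\vn$ is the outer
normal.

In the absence of inflow, weak solutions under the constraint \eqref{hard} were
constructed by Lions and Masmoudi \cite{LM} for $\vrs=1$, by Perrin and Zatorska
\cite{PZ} from a singular pressure, and by Degond, Minakowski and Zatorska
\cite{DMZ} for a transported $\vrs$. General boundary data were treated in
\cite{CJN} for barotropic fluids, in \cite{CNY} for the hard sphere law, and in
\cite{KKNN} for a bi-fluid model.

The work closest to ours is that of Pokorn\'y, Wr\'oblewska-Kami\'nska and
Zatorska \cite{PWZ}. They solved \eqref{sys}, \eqref{data} with the law
\eqref{soft} for nonnegative net flux. They then let $\ep\to0$ and obtained
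\eqref{hard}, provided the flux is positive or a smallness condition holds.
Their construction has four successive limits: in the Galerkin dimension, in an
artificial diffusion, in a truncation of the pressure, and in $\ep$. Each of the
last three needs pressure estimates and the compactness argument of Lions
\cite{Lions}.

We reprove these results with the Galerkin limit and one further limit. As in
\cite{DMZ,MMMNPZ,PWZ}, we work with $Z=\vr/\vrs$, which solves the continuity
equation. Three observations shorten the argument.

First, the artificial diffusion can be removed while the constraint $Z\le1$ is
being enforced, and this for every $\ep\ge0$. We test the approximate momentum
equation with a localization of $\nabla\Delta^{-1}(Z_n-Z)$. The material
derivative of this field along the \emph{limit} velocity tends to zero in $L^2$,
by the product rule and Caccioppoli's inequality. Thus the effective viscous
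flux identity is needed only once, and its proof uses neither the div--curl
lemma nor commutators of Riesz transforms.

Second, a renormalized solution with $Z\le1$ never fills the whole domain,
because the inflow brings in free space. This gives a single pressure estimate
for all cases, and it makes the smallness condition unnecessary.

Third, no equi-integrability estimate for the approximate pressures is required.
The limit pressure is $p_\ep(Z)$ plus a measure annihilated by $1-Z$. For
$\ep=0$ this is the desired constraint, and for $\ep>0$ one test of the limit
equation shows that the measure vanishes.

Several ingredients are borrowed. The effective viscous flux and the use of
$Z\log Z$ are due to Lions \cite{Lions}. The boundary condition for the
regularized densities, the extension across $\Gin$ and the cut-offs near
$\partial\Omega$ follow \cite{CJN,CNY}. The recovery of $\vrs$ comes from
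\cite{DMZ,MMMNPZ}. The mollified product of pressure and density and the use of
the powers $Z^k$ go back to \cite{LM}, and the exponent $5/2$ to \cite{FLM}.
Lemma~\ref{L:prod} is a standard consequence of the compactness of the momentum;
see \cite{Lions} and, for a recent use of the relative kinetic energy,
\cite{LZ}. We quote no existence or compactness theorem for the compressible
Navier--Stokes equations.

\section{Main result}\label{S:main}

Let $T>0$ and let $\Omega$ be a bounded domain of class $C^2$. Put
$a=\vu_B\cdot\vn$ and $a_\pm=\max\{\pm a,0\}$. We assume that $\mu>0$,
$\lambda\ge0$, and
\begin{equation}\label{A1}
\vw\in L^\infty(Q),\qquad\vu_0\in L^2(\Omega),\qquad
\vu_B\in C^2(\partial\Omega),\qquad
\kappa:=\frac1{|\Omega|}\int_{\partial\Omega}a\ge0.
\end{equation}
The densities $\vr_0,\vrs_0,\vr_B,\vrs_B$ are bounded and measurable, and for
some $c>0$
\begin{equation}\label{A2}
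c\le\vr_0\le\vrs_0-c\ \text{ in }\Omega,\qquad
c\le\vr_B\le\vrs_B-c\ \text{ on }\Gin.
\end{equation}
Hence $Z_0=\vr_0/\vrs_0$ and $Z_B=\vr_B/\vrs_B$ take values in a compact subset
of $(0,1)$, while $1/\vrs_0$ and $1/\vrs_B$ take values in an interval
$[c_*,c^*]\subset(0,\infty)$. The exponents in \eqref{soft} satisfy
\begin{equation}\label{A3}
\alpha>1,\qquad\beta\ge\tfrac52\ \text{ if }d=3,\qquad\beta>2\ \text{ if }d=2.
\end{equation}
We set $H_\ep(z)=z\int_0^zp_\ep(s)s^{-2}\,{\rm d}s$. By convention
$p_0=H_0=0$ on $[0,1]$, and $p_\ep(1)=H_\ep(1)=\infty$ for $\ep>0$.

On a $C^2$ domain the Stokes problem with boundary datum in $W^{7/4,4}$ and zero
total flux has a solution in $W^{2,4}(\Omega)$ \cite[Theorem IV.6.1]{Galdi}.
Applying this to $\vu_B-\kappa x/d$, we obtain a field
\[
\vU\in C^1(\overline\Omega),\qquad\vU|_{\partial\Omega}=\vu_B,\qquad
\Div\vU=\kappa,
\]
which we extend to a $C^1$ field on $\R^d$. Throughout we write
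\[
\vv=\vu-\vU,\qquad\vv_0=\vu_0-\vU,\qquad\vF(\vu)=\vw-\vu-(\vu\cdot\nabla)\vU.
\]
Further, $Q_\tau=(0,\tau)\times\Omega$, $L^pL^q=L^p(0,T;L^q(\Omega))$ and
similarly for other spaces, and
$\mathcal T=C^1_c([0,T]\times(\Omega\cup\Gin))$. The standard nonnegative
mollification in $x$ is denoted by $[\,\cdot\,]_\delta$.

\begin{Definition}\label{D}
Let $\ep\ge0$. A quadruple $(\vr,\vu,\vrs,\pi)$, with $Z=\vr/\vrs$, is a
\emph{renormalized bounded energy weak solution} if the following holds.
\begin{enumerate}
\item The functions $\vr,\vrs$ are weakly-$*$ continuous from $[0,T]$ to
$L^\infty(\Omega)$, with $0\le\vr\le\vrs$ and $c_*\le1/\vrs\le c^*$. Moreover
$\vv\in L^2H^1_0$, $\vr|\vu|^2\in L^\infty L^1$, and $\pi$ is a finite
nonnegative measure on $Q$.
\item For $X\in\{\vr,Z\}$, $b\in C^1(\R)$, $\varphi\in\mathcal T$ and
$\tau\in[0,T]$, with $X(0)=X_0$,
\begin{equation}\label{ren}
\begin{split}
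\Big[\int_\Omega b(X)\varphi\Big]_0^\tau
={}&\int_{Q_\tau}\Big(b(X)(\pt\varphi+\vu\cdot\nabla\varphi)
+\big(b(X)-Xb'(X)\big)\varphi\Div\vu\Big)\\
&+\int_0^\tau\!\!\int_{\Gin}a_-b(X_B)\varphi.
\end{split}
\end{equation}
\item For the same $\varphi$ and $\tau$, with $\vrs(0)=\vrs_0$,
\begin{equation}\label{tr}
\Big[\int_\Omega\vrs\varphi\Big]_0^\tau
=\int_{Q_\tau}\vrs\big(\pt\varphi+\Div(\varphi\vu)\big)
+\int_0^\tau\!\!\int_{\Gin}a_-\vrs_B\varphi.
\end{equation}
\item For $\xxi\in C^1_c([0,T]\times\Omega;\R^d)$ and $\tau\in[0,T]$, with
$(\vr\vu)(0)=\vr_0\vu_0$,
\begin{equation}\label{mom}
\Big[\int_\Omega\vr\vu\cdot\xxi\Big]_0^\tau
=\int_{Q_\tau}\Big(\vr\vu\cdot(\pt+\vu\cdot\nabla)\xxi
-\vS(\nabla\vu):\nabla\xxi+\vr(\vw-\vu)\cdot\xxi\Big)
+\int_{Q_\tau}\Div\xxi\,{\rm d}\pi.
\end{equation}
\item For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{en}
\begin{split}
&\int_\Omega\Big(\tfrac12\vr|\vv|^2+H_\ep(Z)\Big)(\tau)
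+\int_{Q_\tau}\vS(\nabla\vv):\nabla\vv+\kappa\,\pi(Q_\tau)\\
&\quad\le\int_\Omega\Big(\tfrac12\vr_0|\vv_0|^2+H_\ep(Z_0)\Big)
+\int_{Q_\tau}\Big(\vr\vF(\vu)\cdot\vv-\vS(\nabla\vU):\nabla\vv\Big)
+\tau\int_{\Gin}a_-H_\ep(Z_B).
\end{split}
\end{equation}
\item If $\ep>0$, then $Z<1$ a.e., $\pi=p_\ep(Z)\in L^1(Q)$, and $\vr\vu$ is
weakly continuous from $[0,T]$ to $L^2(\Omega)$. If $\ep=0$, then $\Div\vu=0$
a.e.\ in $\{\vr=\vrs\}$, and $(\vrs-\vr)\pi=0$ in the sense that
\begin{equation}\label{excl}
\lim_{\delta\to0}\big\langle\pi,\varphi\,[\vrs-\vr]_\delta\big\rangle=0
\qquad\text{for all }\varphi\in C_c^\infty(Q).
\end{equation}
\end{enumerate}
\end{Definition}

\begin{Remark}
These are the solutions of \cite{PWZ}, with $\vU$ as the extension of $\vu_B$.
For $\ep=0$ the measure $\pi$ may charge a time slice, so $(\vr\vu)(\tau)$ in
\eqref{mom} denotes the weakly left-continuous representative. In \cite{PWZ} the
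product $Z\pi$ is defined through the momentum equation. The constraint holds in
that sense as well; see Remark~\ref{R:same}.
\end{Remark}

\begin{Theorem}\label{T1}
Assume \eqref{A1}--\eqref{A3}. For every $\ep\ge0$ there exists a renormalized
bounded energy weak solution on $(0,T)$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $\ep_k\to0+$ and let $(\vr^{(k)},\vu^{(k)},\vr^{*(k)},\pi^{(k)})$ be
solutions constructed in the proof of Theorem~\ref{T1} for $\ep=\ep_k$. There is
a solution for $\ep=0$ such that, along a subsequence and for all $r<\infty$,
\begin{gather*}
(\vr^{(k)},Z^{(k)})\to(\vr,Z)\ \text{ in }C_{\rm weak}([0,T];L^r(\Omega)),\qquad
Z^{(k)}\to Z\ \text{ in }L^r(Q),\\
\vu^{(k)}\wto\vu\ \text{ in }L^2H^1,\qquad
\pi^{(k)}\to\pi\ \text{ vaguely on }[0,T)\times\Omega.
\end{gather*}
\end{Theorem}

The case $\ep>0$ of Theorem~\ref{T1} contains Theorems 2.6 and 2.8 of
\cite{PWZ}, in the numbering of the first arXiv version. The case $\ep=0$
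contains their main result, Theorem 2.11, which assumes in addition that
$\kappa>0$ or $\int_\Omega Z_0+T\int_{\Gin}a_-Z_B<|\Omega|$.

Besides textbook tools (linear parabolic theory, the Aubin--Lions lemma,
Schaefer's fixed point theorem, Hardy's inequality), we use three linear results.
\begin{itemize}
\item[(a)] The inverse $\Delta_D^{-1}$ of the Dirichlet Laplacian is bounded from
$H^{-1}$ to $H^1_0$, and from $L^r$ to $W^{2,r}$ for $1<r<\infty$
\cite[Theorem 9.15, Lemma 9.17]{GT}.
\item[(b)] The Bogovskii operator $\mathcal B$ maps the functions of zero mean in
$L^3(\Omega)$ linearly and boundedly into $W^{1,3}_0(\Omega;\R^d)$, with
$\Div\mathcal Bf=f$. If $f=\Div\vg$ and $\vg\cdot\vn=0$, then
$\|\mathcal Bf\|_{L^2}\le C\|\vg\|_{L^2}$ \cite[Theorem 10.11]{FN}. Taking for
$\vg$ the gradient of the Neumann potential of $f$ gives
$\|\mathcal Bf\|_{L^2}\le C\|f\|_{(H^1)^*}$.
\item[(c)] If $X$ is bounded and $\vu\in L^2(0,T;H^1_{\rm loc})$, then
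$\Div([X]_\delta\vu)-[\Div(X\vu)]_\delta\to0$ in $L^1(0,T;L^1_{\rm loc})$
\cite[Lemma II.1]{DL}.
\end{itemize}

Section~\ref{S:app} constructs the regularized flows. Section~\ref{S:lim}
contains the limit passage and proves Theorem~\ref{T1}. Theorem~\ref{T2} is
deduced in Section~\ref{S:stiff}.

\section{Approximate solution}\label{S:app}

Fix $\ep\ge0$ and an integer $n\ge2$, and put
\[
\eta=\frac1n,\qquad P(z)=p_\ep\big(\min\{z,1-\tfrac1n\}\big)+n(z-1)_+^4,\qquad
G(z)=z\int_0^z\frac{P(s)}{s^2}\,{\rm d}s.
\]
Both $P$ and $G$ are nonnegative and nondecreasing, and $P$ is locally Lipschitz.
We have $zG'-G=P$ and $G''=P'/z\ge0$. Moreover $G\le H_\ep$ on $[0,1)$, with
equality on $[0,1-1/n]$, and
\begin{equation}\label{Glow}
G(z)\ge n(z-1)_+^5/(5z).
\end{equation}
The regularized system consists of
\begin{gather*}
\pt X+\Div\vj_X=0,\quad\vj_X=X\vu-\eta\nabla X,\quad
\vj_X\cdot\vn|_{\partial\Omega}=a_+X-a_-X_B\qquad(X=\vr,Z),\\
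\pt(\vr\vv)+\Div(\vv\otimes\vj_\vr)+\nabla P(Z)-\Div\vS(\nabla\vu)=\vr\vF(\vu),
\qquad\vv|_{\partial\Omega}=0.
\end{gather*}
In this section $C$ depends only on the data and on an upper bound for $\ep$.

Fix linearly independent fields $\ve_i\in C_c^\infty(\Omega;\R^d)$ whose span is
dense in $W^{1,3}_0$, and let $V_N={\rm span}\{\ve_1,\dots,\ve_N\}$. The next
lemma serves in both limit passages.

\begin{Lemma}\label{L:prod}
Let $0\le\vr_k\to\vr$ in $C_{\rm weak}([0,T];L^4(\Omega))$ and $\vv_k\wto\vv$ in
$L^2H^1_0$. Then $\vr_k\vv_k\wto\vr\vv$ in $L^2(Q)$. Assume also that
$\vr_k|\vv_k|^2$ is bounded in $L^\infty L^1$ and that, for each $i$,
$\int_\Omega\vr_k\vv_k\cdot\ve_i$ is bounded in $W^{1,1}(0,T)$ for large $k$.
Then
\[
\vr_k|\vv_k-\vv|^2\to0\quad\text{and}\quad
\vr_k\vv_k\otimes\vv_k\wto\vr\vv\otimes\vv\quad\text{in }L^1(Q).
\]
\end{Lemma}

\begin{proof}
By compact embedding, $\vr_k\to\vr$ in $C([0,T];H^{-1})$. This identifies the
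limit of $\vr_k\vv_k$, which is bounded in $L^2(Q)$. Under the additional
assumptions, $\vr_k\vv_k$ is bounded in $L^\infty L^{8/5}$ and each
$\int_\Omega\vr_k\vv_k\cdot\ve_i$ converges in $L^2(0,T)$. Since $L^{8/5}$ embeds
compactly in $H^{-1}$, it follows that $\vr_k\vv_k\to\vr\vv$ in $L^2H^{-1}$.
Hence
\[
\int_Q\vr_k|\vv_k-\vv|^2=\int_Q\vr_k\vv_k\cdot(\vv_k-\vv)
-\int_Q\vr_k\vv_k\cdot\vv+\int_Q\vr_k|\vv|^2\to0.
\]
For the last claim write
$\vr_k\vv_k\otimes\vv_k=\vr_k\vv_k\otimes(\vv_k-\vv)+\vr_k\vv_k\otimes\vv$.
\end{proof}

\subsection{Galerkin approximation}

Let $\bar\vv\in C([0,T];V_N)$ and $\bar\vu=\vU+\bar\vv$. For $X=\vr,Z$, linear
parabolic theory gives a unique $X\in L^2H^1$ with $\pt X\in L^2(H^1)^*$,
$X(0)=X_0$, and
\begin{equation}\label{par}
\langle\pt X,\varphi\rangle
+\int_\Omega\big(\eta\nabla X\cdot\nabla\varphi+\varphi\Div(X\bar\vu)\big)
+\int_{\Gin}a_-(X-X_B)\varphi=0,\qquad\varphi\in H^1(\Omega).
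\end{equation}
Testing with negative parts yields the comparison principle. With
$k(t)=\int_0^t\|\Div\bar\vu\|_{L^\infty}$ it gives
\begin{equation}\label{comp}
c_*\vr\le Z\le c^*\vr,\qquad C^{-1}e^{-k(t)}\le X\le Ce^{k(t)}.
\end{equation}
Let $b$ be convex, with $b'$ locally Lipschitz on $(0,\infty)$, and let
$0\le\varphi\in C^1(\overline Q)$. We test \eqref{par} with $b'(X)\varphi$ and
use $b(X)+b'(X)(X_B-X)\le b(X_B)$ on $\Gin$. This gives
\begin{equation}\label{cvx}
\begin{split}
&\frac{\rm d}{{\rm d}t}\int_\Omega b(X)\varphi
+\int_\Omega\varphi\Big(\eta b''(X)|\nabla X|^2
+\big(Xb'(X)-b(X)\big)\Div\bar\vu\Big)+\int_{\partial\Omega}a_+b(X)\varphi\\
&\qquad\le\int_\Omega\Big(b(X)(\pt\varphi+\bar\vu\cdot\nabla\varphi)
-\eta\nabla b(X)\cdot\nabla\varphi\Big)+\int_{\Gin}a_-b(X_B)\varphi.
\end{split}
\end{equation}
In particular $\int_\Omega\vr\le C$.

Put $\vj_\vr=\vr\bar\vu-\eta\nabla\vr$. Define $\vv:[0,T]\to V_N$ and
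$\vu=\vU+\vv$ by the linear system
\begin{equation}\label{gal}
\frac{\rm d}{{\rm d}t}\int_\Omega\vr\vv\cdot\ve
=\int_\Omega\Big(\vv\cdot(\vj_\vr\cdot\nabla)\ve+P(Z)\Div\ve
-\vS(\nabla\vu):\nabla\ve+\vr\vF(\vu)\cdot\ve\Big),\qquad\ve\in V_N,
\end{equation}
where $\vv(0)$ is the projection of $\vv_0$ onto $V_N$ in $L^2(\vr_0\,{\rm d}x)$.
The mass matrix $\int_\Omega\vr\,\ve_i\cdot\ve_j$ is positive definite by
\eqref{comp}, and its derivative $\int_\Omega\vj_\vr\cdot\nabla(\ve_i\cdot\ve_j)$
lies in $L^2(0,T)$. By \eqref{comp} and the $L^2$ estimate for \eqref{par}, the
map $\bar\vv\mapsto\vv$ is continuous and sends bounded subsets of
$C([0,T];V_N)$ to bounded subsets of $H^1(0,T;V_N)$. It is therefore compact.

Suppose that $\bar\vv=\theta\vv$ with $0<\theta\le1$. Test \eqref{gal} with
$\theta\vv$ and add \eqref{cvx} with $X=Z$, $b=G$, $\varphi=1$. The terms
$\theta P(Z)\Div\vv$ cancel, and
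\begin{equation}\label{enN}
\begin{split}
&\frac{\rm d}{{\rm d}t}\int_\Omega\Big(\frac\theta2\vr|\vv|^2+G(Z)\Big)
+\int_\Omega\Big(\theta\,\vS(\nabla\vv):\nabla\vv+\kappa P(Z)
+\eta G''(Z)|\nabla Z|^2\Big)\\
&\qquad\le\theta\int_\Omega\Big(\vr\vF(\vu)\cdot\vv-\vS(\nabla\vU):\nabla\vv\Big)
+\int_{\Gin}a_-G(Z_B).
\end{split}
\end{equation}
Here $\kappa\ge0$, $|\vF(\vu)\cdot\vv|\le C(1+|\vv|^2)$ and
$\int_\Omega\vS(\nabla\vv):\nabla\vv\ge\mu\|\nabla\vv\|_{L^2}^2$. Gronwall's
lemma bounds $\vr|\bar\vv|^2$ in $L^\infty L^1$ and $\bar\vv$ in $L^2H^1_0$,
independently of $\theta$. Then \eqref{comp} bounds $\vr$ from below, so
$\bar\vv$ is bounded in $C([0,T];V_N)$. Schaefer's theorem provides a fixed point
$\bar\vv=\vv$.

\subsection{Uniform estimates}

For this fixed point, \eqref{enN}, \eqref{Glow} and \eqref{comp} give
\begin{equation}\label{B1}
\|\vr|\vv|^2\|_{L^\infty L^1}+\|\vv\|_{L^2H^1_0}+\|\vr+Z\|_{L^\infty L^4}\le C,
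\qquad\|(Z-1)_+\|^4_{L^\infty L^4}\le C\sigma^4+\frac{C_\sigma}n
\end{equation}
for every $\sigma>0$. Next, \eqref{cvx} with $b=z^2$, $\varphi=1$ bounds
$\eta\int_Q|\nabla X|^2$ and $\int_0^T\!\int_{\partial\Omega}a_+X^2$. Equation
\eqref{par} can be written as
$\langle\pt X,\varphi\rangle=\int_\Omega\vj_X\cdot\nabla\varphi
-\int_{\partial\Omega}(a_+X-a_-X_B)\varphi$. Therefore
\begin{equation}\label{B2}
\sqrt\eta\,\|\nabla X\|_{L^2(Q)}+\|\vj_X\|_{L^2(Q)}+\|\pt X\|_{L^2(H^1)^*}\le C,
\end{equation}
and for $\varphi\in\mathcal T$, $\tau\in[0,T]$,
\begin{equation}\label{cen}
\Big[\int_\Omega X\varphi\Big]_0^\tau
=\int_{Q_\tau}(X\pt\varphi+\vj_X\cdot\nabla\varphi)
+\int_0^\tau\!\!\int_{\Gin}a_-X_B\varphi.
\end{equation}

Let $L(z)=z\log z$. From \eqref{cvx} with $b=L$, $\varphi=1$ we get
$\eta\int_Q|\nabla Z|^2/Z\le C$. By the Cauchy--Schwarz inequality,
$\eta\|\nabla L(Z)\|_{L^1(Q)}\le C\sqrt\eta$. Using \eqref{cvx} once more, for
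$0\le\varphi\in\mathcal T$ with $\varphi(T)=0$ we obtain
\begin{equation}\label{ent}
\begin{split}
&\int_Q\Big(\varphi Z\Div\vu-L(Z)(\pt\varphi+\vu\cdot\nabla\varphi)\Big)\\
&\qquad\le\int_\Omega L(Z_0)\varphi(0)+\int_0^T\!\!\int_{\Gin}a_-L(Z_B)\varphi
+C\sqrt\eta\,\|\nabla\varphi\|_{L^\infty}.
\end{split}
\end{equation}
Finally, $z^2\le4+2G''(z)$. So \eqref{enN} and \eqref{B2} bound $Z^2$ in
$L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$, and hence $P(Z)$ in $L^{5/3}(Q)$.
This last bound depends on $n$, but not on $N$.

\subsection{Limit in the Galerkin approximation}

Let $\mathcal W$ be the space of fields $\xxi\in L^\infty W^{1,3}_0$ with
$\pt\xxi\in L^2(Q)$ and $\xxi(T)=0$. For $\xxi\in\mathcal W$ define
\begin{equation}\label{Lam}
\Lambda_n(\xxi)=\int_Q\Big(\vS(\nabla\vu):\nabla\xxi-\vr\vv\cdot\pt\xxi
-\vv\cdot(\vj_\vr\cdot\nabla)\xxi-\vr\vF(\vu)\cdot\xxi\Big)
-\int_\Omega\vr_0\vv_0\cdot\xxi(0).
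\end{equation}
All terms are controlled by \eqref{B1} and \eqref{B2}, because these bound
$\vr\vv$ in $L^2(Q)$ and $\vv\otimes\vj_\vr$ in $L^1L^{3/2}$.

\begin{Proposition}\label{P:app}
For all $\ep\ge0$ and $n\ge2$ there is $(\vr,Z,\vv)$ with
$0\le c_*\vr\le Z\le c^*\vr$ and $P(Z)\in L^{5/3}(Q)$ that satisfies
\eqref{B1}--\eqref{ent}, the inequality \eqref{en} with $(G,P(Z))$ in place of
$(H_\ep,\pi)$, and
\begin{equation}\label{momn}
\int_QP(Z)\Div\xxi=\Lambda_n(\xxi)\qquad\text{for all }\xxi\in\mathcal W.
\end{equation}
\end{Proposition}

\begin{proof}
Let $N\to\infty$ along a subsequence. The velocities converge weakly in $L^2H^1$.
By the Aubin--Lions lemma the densities converge in $L^2(Q)$ and a.e., as well as
in $C_{\rm weak}([0,T];L^4)$ and weakly in $L^2H^1$. Thus $P(Z)$ and $G(Z)$
converge in $L^1(Q)$, and $L(Z)$ converges in $L^2(Q)$. This gives
\eqref{B1}--\eqref{ent}.

By \eqref{gal}, Lemma~\ref{L:prod} applies and identifies the limit of
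$\vr\vv\otimes\vu$. The term $\eta\,\vv\cdot(\nabla\vr\cdot\nabla)\ve_i$
converges once the derivative is moved off $\vr$. So \eqref{momn} holds for
$\xxi=\zeta(t)\ve_i$ with $\zeta\in C^1$, $\zeta(T)=0$. It extends to
$\mathcal W$ by density of the $\ve_i$, mollification in time and dominated
convergence. For the energy inequality, integrate \eqref{enN} over $(0,\tau)$,
average in $\tau$ against a nonnegative function, and use Lemma~\ref{L:prod} and
the weak lower semicontinuity of the dissipation.
\end{proof}

\section{Uniform estimates and the limit $n\to\infty$}\label{S:lim}

Let $n$ run through an increasing sequence of integers, and let
$0\le\ep_n\to\ep$. Denote by $(\vr_n,Z_n,\vv_n)$ a solution from
Proposition~\ref{P:app} with parameters $(\ep_n,n)$, by $P_n,G_n$ the
corresponding functions $P,G$, and put $\pi_n=P_n(Z_n)$. Note that
$P_n\to p_\ep$ and $G_n\to H_\ep$ locally uniformly on $[0,1)$. We show that a
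subsequence converges to a solution with parameter $\ep$. For Theorem~\ref{T1}
it suffices to take $\ep_n=\ep$. Subsequences are not relabelled.

\subsection{Limit in the continuity equations}

By \eqref{B1} and \eqref{B2}, $\|(Z_n-1)_+\|_{L^\infty L^4}\to0$ and
\begin{equation}\label{conv}
(\vr_n,Z_n)\to(\vr,Z)\ \text{ in }C_{\rm weak}([0,T];L^4(\Omega)),\qquad
\vv_n\wto\vv\ \text{ in }L^2H^1_0.
\end{equation}
Hence $0\le c_*\vr\le Z\le\min\{c^*\vr,1\}$ at every time. The first part of
Lemma~\ref{L:prod} and \eqref{B2} give $\vj_{X_n}\wto X\vu$ in $L^2(Q)$. So
$X=\vr,Z$ satisfy \eqref{cen} with $\vj_X=X\vu$.

\subsection{Renormalization and recovery of $\vrs$}

\begin{Lemma}\label{L:ren}
Identity \eqref{ren} holds for the vector $X=(\vr,Z)$ and every
$b\in C^1(\R^2)$, with $Xb'(X)$ read as $X\cdot\nabla b(X)$.
\end{Lemma}

\begin{proof}
Suppose first that $\pt X+\Div(X\vu)=f\in L^1$ in a cylinder $(0,T)\times B$.
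Mollify in $x$, apply the chain rule and use (c). This gives
\begin{equation}\label{DL}
\pt b(X)+\Div(b(X)\vu)=\big(b(X)-X\cdot\nabla b(X)\big)\Div\vu+f\cdot\nabla b(X),
\end{equation}
in the form integrated over any interval $[0,\tau]$. This settles the case of
test functions supported in the interior. By a partition of unity it remains to
work near a point of $\Gin$.

There $\vU$ is transversal to $\partial\Omega$, so a neighbourhood $B$ of the
point is foliated by short trajectories of $\vU$, each of which meets
$\Gin\cap B$ once. For a bounded function $g$ on $\Gin\cap B$, let $\tilde g$ be
its extension that is constant on these trajectories. Then
\begin{equation}\label{ext}
\int_{B\setminus\Omega}\tilde g\Div(\varphi\vU)=\int_{\Gin}a_-g\varphi,\qquad
\varphi\in C^1_c(B).
\end{equation}
For $g\in C^1$ this is the divergence theorem, and the general case follows by
bounded a.e.\ approximation. Set $X=\widetilde{X_B}$ and $\vu=\vU$ in
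$B\setminus\Omega$. By \eqref{ext}, the extended pair solves the equation above
in $(0,T)\times B$ with $f=\mathbf 1_{B\setminus\Omega}X\Div\vU$. In
$B\setminus\Omega$ the right-hand side of \eqref{DL} equals $b(X)\Div\vU$. Hence
\eqref{ext} with $g=b(X_B)$ turns the exterior part of \eqref{DL} into the
boundary term of \eqref{ren}.
\end{proof}

Define $\vrs=\vr/Z$ where $Z>0$ and $\vrs=1/c_*$ where $Z=0$. Then $\vr=Z\vrs$
and $c_*\le1/\vrs\le c^*$. The functions $b_\sigma=(\vr+\sigma/c_*)/(Z+\sigma)$
converge boundedly to $\vrs$ as $\sigma\to0$. Moreover
\[
X\cdot\nabla b_\sigma(X)=\frac{\sigma(\vr-Z/c_*)}{(Z+\sigma)^2}\to0
\]
boundedly, since $\vr\le Z/c_*$. So Lemma~\ref{L:ren} gives \eqref{tr}, and with
it the weak-$*$ continuity of $\vrs$.

The choice $b=z^k$ in \eqref{ren} gives
\begin{equation}\label{Zk}
\pt Z^k+\Div(Z^k\vu)=-(k-1)Z^k\Div\vu.
\end{equation}
Dividing by $k-1$ and letting $k\to\infty$, we find $\Div\vu=0$ a.e.\ in
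$\{Z=1\}=\{\vr=\vrs\}$. The choice $b=z^2$ shows that $Z\in C([0,T];L^2)$.
Finally, \eqref{ren} also holds for $b=L$, by approximation with
$z\log(z+\sigma)$.

\subsection{The domain is never full}

\begin{Lemma}\label{L:cut}
There are $\psi_k\in C^1_c(\Omega\cup\Gin)$ with $0\le\psi_k\le1$, $\psi_k\to1$
in $\Omega$, and $\int_Q(\vu\cdot\nabla\psi_k)_+\to0$.
\end{Lemma}

\begin{proof}
Let $\ell={\rm dist}(\cdot,\partial\Omega)$, which is $C^1$ near
$\partial\Omega$. Let $\chi$ be smooth and nondecreasing, equal to $0$ near $0$
and to $1$ on $[1,\infty)$. Given $\sigma>0$, choose
$\theta\in C^1_c(\Omega\cup\Gin)$ with $0\le\theta\le1$ and $\theta=1$ on
$\{a\le-\sigma\}$. Put $\psi=\theta+(1-\theta)\chi(k\ell)$. On $\partial\Omega$
we have $(1-\theta)\vU\cdot\nabla\ell=-(1-\theta)a\le\sigma$. Thus, for large $k$,
\[
(\vu\cdot\nabla\psi)_+\le\mathbf 1_{\{\ell<1/k\}}
\big(|\vu||\nabla\theta|+C|\vv|/\ell+Ck\sigma\big).
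\]
By Hardy's inequality $\vv/\ell\in L^2(Q)$. The integral of the right-hand side
therefore has upper limit at most $C\sigma$ as $k\to\infty$. Take a diagonal
sequence.
\end{proof}

\begin{Lemma}\label{L:void}
We have $\inf_{t\in[0,T]}\int_\Omega(1-Z(t))>0$.
\end{Lemma}

\begin{proof}
If $\Gin=\emptyset$, test the continuity equation with $\psi_k$ to get
$\int_\Omega Z(t)\le\int_\Omega Z_0<|\Omega|$. Otherwise choose
$\theta\in C^1_c(\Omega\cup\Gin)$ with $0\le\theta\le1$ and
$\gamma:=\int_{\Gin}a_-\theta^2(1-Z_B)^2>0$. Put
$y(t)=\int_\Omega\theta^2(1-Z)^2$. By \eqref{ren} with $b=(1-z)^2$,
\[
y'=\gamma+\int_\Omega\theta(1-Z)
\Big(2(1-Z)\vu\cdot\nabla\theta+\theta(1+Z)\Div\vu\Big)
\ge\gamma-C\|\vu\|_{H^1}\sqrt y\ge-\frac{C^2}{4\gamma}\|\vu\|_{H^1}^2\,y.
\]
Since $y(0)>0$ and $\vu\in L^2H^1$, the function $y$ is bounded below by a
positive constant. It remains to note that $y\le\int_\Omega(1-Z)$.
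\end{proof}

\subsection{Estimate of the pressure}

Let $m_n(t)$ be the mean of $Z_n(t)$. By Lemma~\ref{L:void} and \eqref{conv},
there is $\sigma>0$ such that $m_n\le1-2\sigma$ on $[0,T]$ for large $n$.
Distinguishing the cases $Z_n\ge1-\sigma$ and $Z_n<1-\sigma$, we see that
\[
\sigma\pi_n\le\pi_n(Z_n-m_n)+2P_n(1-\sigma).
\]
By (b), \eqref{B1} and \eqref{B2}, the field $\mathcal B(Z_n-m_n)$ is bounded in
$L^\infty W^{1,3}_0$ and its time derivative is bounded in $L^2(Q)$. Take
$\xxi=\zeta(t)\mathcal B(Z_n-m_n)$ in \eqref{momn}, where $\zeta$ decreases from
$1$ to $\zeta(T)=0$. The right-hand side is bounded independently of $n$ and
$\zeta$; for the term with $\zeta'$ we use $\int_0^T|\zeta'|=1$ and the bound on
$\vr_n\vv_n$ in $L^\infty L^{8/5}$. Letting $\zeta\to1$ gives
\begin{equation}\label{pL1}
\|\pi_n\|_{L^1(Q)}\le C.
\end{equation}
Hence $\pi_n\to\pi$ vaguely, where $\pi$ is a finite nonnegative measure on
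$[0,T)\times\Omega$. We shall see that it does not charge $\{t=0\}$.

\subsection{Limit in the momentum equation}

By \eqref{momn} and \eqref{pL1}, the second part of Lemma~\ref{L:prod} applies,
so $\sqrt{Z_n}(\vu_n-\vu)\to0$ in $L^2(Q)$. Now
$Z_n\le\sqrt{Z_n}+(Z_n-1)_+$, and the last term tends to zero in $L^\infty L^4$.
Together with \eqref{B2} this gives
\begin{equation}\label{rem}
\rr^X_n:=\vj_{X_n}-X_n\vu\to0\quad\text{in }L^2(Q),\qquad X=\vr,Z.
\end{equation}
The inertial terms in \eqref{Lam} can be written as
\begin{equation}\label{inert}
\vr_n\vv_n\cdot(\pt+\vu\cdot\nabla)\xxi+\vv_n\cdot(\rr_n^\vr\cdot\nabla)\xxi.
\end{equation}
Consequently $\Lambda_n(\xxi)\to\Lambda(\xxi)$ for every $\xxi\in\mathcal W$,
where $\Lambda$ is given by \eqref{Lam} with the limit functions and
$\vj_\vr=\vr\vu$. In particular
\begin{equation}\label{momlim}
\langle\pi,\Div\xxi\rangle=\Lambda(\xxi),\qquad
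\xxi\in C^1_c([0,T)\times\Omega;\R^d).
\end{equation}

\subsection{Strong convergence of $Z_n$}

\begin{Lemma}\label{L:flux}
For every $\varphi\in C_c^\infty([0,T)\times\Omega)$,
\[
\int_Q\varphi\,\big(\pi_n-(2\mu+\lambda)\Div\vu_n\big)(Z_n-Z)\to0.
\]
\end{Lemma}

\begin{proof}
Let $q_n=\Delta_D^{-1}(Z_n-Z)$, so that $q_n(0)=0$. By (a), $q_n$ is bounded in
$L^\infty W^{2,4}$. By \eqref{conv} and the compact embedding
$W^{1,4}\subset C(\overline\Omega)$, we have $\nabla q_n\to0$ uniformly on
$\overline Q$. The continuity equations give
\begin{equation}\label{qt}
\pt q_n=-\Delta_D^{-1}\Div\big((Z_n-Z)\vu+\rr_n^Z\big)\in L^2H^1_0.
\end{equation}
The operator $\Delta_D^{-1}\Div$ is compact on $L^2(\Omega)$. For a.a.\ $t$ the
field $(Z_n-Z)\vu$ tends weakly to zero in $L^2(\Omega)$, and its norm is at most
$C\|\vu(t)\|_{L^4}$. Dominated convergence and \eqref{rem} show that
\[
h_n:=\pt q_n+\vu\cdot\nabla q_n\to0\quad\text{in }L^2(Q).
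\]
For $\vu\in H^1$ and $q\in W^{2,4}$ the product rule yields
\[
\Div(\vu\,\Delta q)=\Delta(\vu\cdot\nabla q)
+\Div\big(\Div\vu\,\nabla q-(\nabla\vu+\nabla^t\vu)\nabla q\big).
\]
Combining this with \eqref{qt}, we find that $h_n\in L^2H^1$ solves
\[
-\Delta h_n=\Div\vg_n,\qquad
\vg_n=\rr_n^Z+\Div\vu\,\nabla q_n-(\nabla\vu+\nabla^t\vu)\nabla q_n\to0
\quad\text{in }L^2(Q).
\]
By Caccioppoli's inequality, $\varphi\nabla h_n\to0$ in $L^2(Q)$. Since
$(\pt+\vu\cdot\nabla)\partial_jq_n=\partial_jh_n-\partial_j\vu\cdot\nabla q_n$,
the field $\xxi_n=\varphi\nabla q_n\in\mathcal W$ satisfies
\[
(\pt+\vu\cdot\nabla)\xxi_n\to0\quad\text{in }L^2(Q).
\]

Insert $\xxi_n$ in \eqref{momn}. The inertial terms tend to zero by
\eqref{inert} and \eqref{rem}, and so does the force term. Integration by parts
gives
\[
\int_Q\vS(\nabla\vu_n):\nabla\xxi_n=\int_Q\Big((2\mu+\lambda)\Div\vu_n\Div\xxi_n
+\mu(\nabla\vu_n-\nabla^t\vu_n):\nabla\xxi_n\Big).
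\]
The last term tends to zero, because $\nabla^2q_n$ is symmetric. Finally,
$\Div\xxi_n-\varphi(Z_n-Z)=\nabla\varphi\cdot\nabla q_n\to0$ uniformly, and the
claim follows from \eqref{pL1}.
\end{proof}

Let $E$ be the weak limit of $(Z_n-Z)\Div\vu_n$ in $L^{4/3}(Q)$. For
$0<\sigma<1$ put $Z_{(\sigma)}=\min\{Z,1-\sigma\}$. Since $P_n$ is nondecreasing
and $Z\le1$,
\[
\pi_n(Z_n-Z)\ge P_n(Z_{(\sigma)})\,(Z_n-Z_{(\sigma)})-\sigma\pi_n.
\]
The first term on the right converges weakly to
$p_\ep(Z_{(\sigma)})(Z-Z_{(\sigma)})\ge0$. As $\sigma$ is arbitrary,
\eqref{pL1} and Lemma~\ref{L:flux} imply $E\ge0$.

Let $\overline L$ be the weak limit of $L(Z_n)$ in $L^2(Q)$, and let
$D=\overline L-L(Z)$. By convexity $D\ge0$. Since $(Z_n-1)_+\to0$, we have
$\overline L\le0$, so $D\le1/e$. Also $L(Z_n)(\vu_n-\vu)\to0$ in $L^1(Q)$,
because $|L(z)|\le C(1+z)\sqrt z$. We may thus pass to the limit in \eqref{ent}
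and subtract \eqref{ren} with $b=L$. The result is
\[
\int_Q\big(\varphi E-D\,\pt\varphi\big)\le\int_QD\,\vu\cdot\nabla\varphi,\qquad
0\le\varphi\in\mathcal T,\quad\varphi(T)=0.
\]
With $\varphi=(T-t)\psi_k$, Lemma~\ref{L:cut} gives
$\int_Q\big((T-t)E+D\big)\le0$. Hence $D=E=0$. By weak lower semicontinuity,
\[
\limsup_{n\to\infty}\int_Q\frac{(Z_n-Z)^2}{4(Z_n+Z)}
\le\limsup_{n\to\infty}\int_Q\Big(L(Z_n)+L(Z)-2L\big(\tfrac{Z_n+Z}2\big)\Big)\le0.
\]
From this and Lemma~\ref{L:flux} we conclude that
\begin{equation}\label{strong}
Z_n\to Z\ \text{ in }L^1(Q)\text{ and a.e.},\qquad
\int_Q\varphi\,\pi_n(Z_n-Z)\to0\quad\text{for }
\varphi\in C_c^\infty([0,T)\times\Omega).
\end{equation}

\subsection{Energy inequality}

The functions $G_n$ are nondecreasing and converge to $H_\ep$ locally uniformly
on $[0,1)$. So $\liminf G_n(Z_n)\ge H_\ep(Z)$ a.e., while $G_n(Z_0)$ and
$G_n(Z_B)$ converge uniformly. We also have
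$\pi(Q_\tau)\le\liminf\int_{Q_\tau}\pi_n$. Average the approximate energy
inequality in $\tau$ against a nonnegative function. Lemma~\ref{L:prod}, Fatou's
lemma and the weak lower semicontinuity of the dissipation then give \eqref{en}.

\subsection{Identification of the pressure}

Let $0\le\varphi\in C_c^\infty([0,T)\times\Omega)$. The functions
$\pi_{n,\sigma}=P_n(\min\{Z_n,1-\sigma\})\le\pi_n$ converge boundedly a.e.\ to
$p_\ep(Z_{(\sigma)})$. Letting $\sigma\to0$, we get $p_\ep(Z)\in L^1(Q)$ and
\[
\pi_s:=\pi-p_\ep(Z)\,{\rm d}x\,{\rm d}t\ge0.
\]
In particular $Z<1$ a.e.\ if $\ep>0$. Furthermore
$\pi_n(1-Z_n)\le\sigma\pi_n+\pi_{n,\sigma}(1-Z_n)_+$. By \eqref{pL1} and
\eqref{strong} it follows that
\begin{equation}\label{upper}
\limsup_{n\to\infty}\int_Q\varphi\,\pi_n(1-Z)\le\int_Q\varphi\,p_\ep(Z)(1-Z).
\end{equation}
The next lemma expresses the left-hand side in terms of $\pi$.

\begin{Lemma}\label{L:pair}
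Let $q\in L^\infty W^{2,4}$ with $\pt q\in L^2H^1$, and let $f=\Delta q$. Then
\begin{equation}\label{pair}
\lim_{n\to\infty}\int_Q\varphi\,\pi_nf
=\Lambda(\varphi\nabla q)-\langle\pi,\nabla\varphi\cdot\nabla q\rangle
=\lim_{\delta\to0}\langle\pi,\varphi[f]_\delta\rangle.
\end{equation}
\end{Lemma}

\begin{proof}
The field $\nabla q$ is continuous on $\overline Q$, and
$\varphi\nabla q\in\mathcal W$. So the first equality is the limit of
\eqref{momn}. By \eqref{momlim} or the same limit, and since $[f]_\delta$ is
continuous on the support of $\varphi$,
\[
\langle\pi,\varphi[f]_\delta\rangle=\Lambda(\varphi\nabla[q]_\delta)
-\langle\pi,\nabla\varphi\cdot\nabla[q]_\delta\rangle.
\]
On the support of $\varphi$, as $\delta\to0$, the field $\nabla[q]_\delta$
converges uniformly, its time derivative converges in $L^2$, and its gradient
converges in $L^3$ at each time, with a uniform bound. This gives the second
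equality.
\end{proof}

Take $q=\Delta_D^{-1}(1-Z)$, which is admissible by (a). From \eqref{upper},
\eqref{pair} and $\pi_s\ge0$ we obtain
\begin{equation}\label{exs}
\lim_{\delta\to0}\langle\pi_s,\varphi[1-Z]_\delta\rangle=0.
\end{equation}
At $t=0$ the function $[1-Z]_\delta$ has a positive lower bound on the support of
$\varphi$, uniformly for small $\delta$. Hence $\pi(\{0\}\times\Omega)=0$.

We can now derive \eqref{mom}. Test the continuity equation for $\vr$ with
$\vU\cdot\xxi$ and combine it with \eqref{momlim}. This replaces $\vv$, $\vv_0$
and $\vF(\vu)$ in $\Lambda$ by $\vu$, $\vu_0$ and $\vw-\vu$. Then multiply $\xxi$
by the continuous function of time that equals $1$ on $[0,\tau-h]$, vanishes for
$t\ge\tau$, and is affine in between. Let $h\to0$. Since
$\vr\vu\in L^\infty L^2$, the averages $h^{-1}\int_{\tau-h}^\tau\vr\vu$ converge
weakly in $L^2(\Omega)$ for every $\tau\in(0,T]$. Their limit is the required
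representative, and \eqref{mom} holds.

If $\ep=0$, then $\pi_s=\pi$. As $0\le\vrs-\vr\le(1-Z)/c_*$ at every time,
\eqref{exs} implies \eqref{excl}. This proves Theorem~\ref{T1} for $\ep=0$.

\begin{Remark}\label{R:same}
In \cite{PWZ}, $\langle\pi,\varphi Z\rangle$ is defined as the middle term of
\eqref{pair}, with $q$ the Newtonian potential of $\mathbf 1_\Omega Z$. This $q$
is admissible, because $\pt Z\in L^2(H^1)^*$ by \eqref{B2}. For $\ep=0$,
\eqref{pair} and \eqref{exs} thus give
$\langle\pi,\varphi Z\rangle=\langle\pi,\varphi\rangle$ in that sense too.
\end{Remark}

\subsection{Absence of concentrations for $\ep>0$}

Let $\ep>0$. It remains to show that $\pi_s=0$; the weak continuity of $\vr\vu$
then follows from \eqref{mom}. Put $q_k=\Delta_D^{-1}Z^k$, which is admissible in
Lemma~\ref{L:pair} by \eqref{Zk}. Since $1\le Z^k+k(1-Z)$, relations \eqref{exs}
and \eqref{pair} give
\begin{equation}\label{sing}
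\langle\pi_s,\varphi\rangle\le\Lambda(\varphi\nabla q_k)
-\langle\pi,\nabla\varphi\cdot\nabla q_k\rangle.
\end{equation}
By \eqref{en}, the continuity $Z\in C([0,T];L^2)$ and Fatou's lemma,
$\int_\Omega H_\ep(Z(t))<\infty$ for every $t$. Hence $Z(t)<1$ a.e.\ in $\Omega$,
and $q_k(t)\to0$ in $W^{2,4}$ for every $t$, with a uniform bound. Also
$Z^k\vu\to0$ in $L^2(Q)$. By dominated convergence and \eqref{Zk}, all terms on
the right of \eqref{sing} tend to zero as $k\to\infty$, except possibly
\[
I_k=\int_Q\varphi\,\vr\vv\cdot\nabla\Delta_D^{-1}f_k,\qquad
f_k=(k-1)Z^k\Div\vu.
\]
Now $(k-1)Z^k\to0$ a.e., and $kZ^k\le(1-Z)^{-1}$. The last function belongs to
$L^\beta(Q)$, because $p_\ep(Z)\in L^1(Q)$. Thus $f_k\to0$ in $L^r(Q)$, where
$1/r=1/2+1/\beta$, and (a) gives $\nabla\Delta_D^{-1}f_k\to0$ in $L^rW^{1,r}$.

If $d=2$, then $r>1$, $W^{1,r}\subset L^2$, and $\vr\vv\in L^\infty L^2$. If
$d=3$, then $r\ge10/9$, $W^{1,10/9}\subset L^{30/17}$, and
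$\vr\vv\in L^\infty L^2\cap L^2L^6\subset L^{10}L^{30/13}$. In both cases
H\"older's inequality gives $I_k\to0$. So $\pi_s=0$, and Theorem~\ref{T1} is
proved. \hfill$\Box$

\section{The stiff pressure limit}\label{S:stiff}

We prove Theorem~\ref{T2}. The $k$-th solution is a limit of regularized flows
with parameters $(\ep_k,n)$, $n\to\infty$. The densities converge in
$C([0,T];H^{-1})$, the functions $Z_n$ converge in $L^1(Q)$, the velocities
converge weakly in a ball of $L^2H^1$ that does not depend on $k$, and the
pressures converge vaguely. Each of these topologies is metrizable, the last one
on the set of nonnegative Radon measures on $[0,T)\times\Omega$.

Choose $n_k>n_{k-1}$ so that the regularized flow with parameters $(\ep_k,n_k)$
lies within distance $1/k$ of the $k$-th solution. Section~\ref{S:lim} applies to
this diagonal sequence with $\ep=0$, so a subsequence converges to a solution of
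the two-phase system. The corresponding solutions with singular pressure have the
same limit. Since $\vr^{(k)}$ and $Z^{(k)}$ are uniformly bounded, the
convergences hold for every $r<\infty$. \hfill$\Box$

\end{document}
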